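\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm,tikz}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem*{theoremA}{Theorem A}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\spt}{\operatorname{spt}}

\begin{document}
\title{Optimality of Steffen's constant in the Plateau problem for surfaces of constant mean curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Jordan curve in $\R^3$ with least spanning area $a$ bounds a surface of constant mean curvature $H$ whenever $H^2a<2\pi/3$. Steffen proved this in 1976, and the example of the circle has led to the conjecture that the correct constant is $\pi$. We show that $2\pi/3$ cannot be increased for any of the kinds of solution that this theory produces: embedded surfaces, locally minimizing currents and minimizing discs. We also find plane curves close to a circle, with $H^2a<\pi$, which bound no small solution even among branched immersions. The flux formula does not detect these examples. At the extremal value, the minimizers reach the degenerate set when the datum is a certain weight on a hemisphere, which we approximate by discs with many slits.
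\end{abstract}

\section{Introduction}

This paper is about non-existence of solutions for the problem
\begin{equation}\label{P}\tag{$P_H$}
\left\{
\begin{aligned}
&\dv_\Sigma\nu=2H~\mbox{on}~\Sigma,\\
&\partial\Sigma=\Gamma,
\end{aligned}
\right.
\end{equation}
where $\Gamma\subset\R^3$ is a smooth oriented Jordan curve, $H$ is a real constant and the unknown is a compact surface $\Sigma$ oriented by the unit normal $\nu$. We write $a=a(\Gamma)$ for the least area of a disc spanning $\Gamma$, and we use the scale invariant parameter $\lambda=H^2a$.

Problem \eqref{P} describes a soap film on a wire under a difference of pressure. After the work of Heinz \cite{He1} in 1954, two kinds of sufficient conditions were found. In 1970, Hildebrandt \cite{Hi} solved \eqref{P} for curves in a ball of radius $1/|H|$. This is optimal, since the flux formula of Heinz \cite{He2} shows that a larger circle bounds no solution. In 1969, Wente \cite{We} solved \eqref{P} for small $\lambda$, with no restriction on the diameter of $\Gamma$. In 1976, Steffen \cite{S1,S2} extended Wente's range to
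$$\lambda<\lambda_\ast:=\frac{2\pi}{3}.$$
Duzaar-Fuchs \cite{DF}, Duzaar \cite{Du} and Duzaar-Steffen \cite{DS} later obtained integral currents and embedded surfaces in the same range.

The circle shows that $\lambda_\ast$ cannot be replaced by a number larger than $\lambda^\ast:=\pi$, and $\lambda^\ast$ is the value that has been expected to be optimal. See the accounts of Struwe \cite{St} and Steffen \cite{S3}; the latter also reports an improvement, due to Struwe, by an unspecified amount depending on the curve. To the best of our knowledge, neither end of the interval $[2\pi/3,\pi]$ for the best constant has been moved since 1976.

The known theorems produce solutions of several kinds. For an integral $2$-current $T$ with compact support, set
$$E_H(T)=\mathbf M(T)-2HV(T),\qquad V(T)=\frac13\int x\cdot\nu\,d\|T\|.$$
\begin{itemize}
\item[$(i)$] An \emph{embedded solution} is a compact embedded surface of any genus, of class $C^1$ up to the boundary and smooth inside, which satisfies \eqref{P}.
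\item[$(ii)$] A \emph{locally minimizing solution} is a current $T$ as above, with $\partial T=\Gamma$, such that each point of $\R^3$ has a neighborhood $O$ with $E_H(T)\le E_H(T+R)$ for all integral cycles $R$ supported in $O$.
\item[$(iii)$] A \emph{branched solution} is a conformal solution of finite area of $\Delta X=-2HX_u\wedge X_v$ on a compact connected bordered Riemann surface, which is continuous up to the boundary and maps it onto $\Gamma$ by an orientation preserving homeomorphism. It is a \emph{minimizing disc} if it is of disc type and minimizes $D-2HV$ among the discs spanning $\Gamma$ with Dirichlet integral $D<5a$.
\end{itemize}

\begin{theoremA}[\cite{S1,S2,St} for discs, \cite{DF,Du,DS} otherwise]
If $\lambda<\lambda_\ast$, then \eqref{P} has an embedded solution, a locally minimizing solution and a minimizing disc.
\end{theoremA}

The number $\lambda_\ast$ is an extremal value of the method, like those studied by Il'yasov \cite{I}. If $M_0$ is a disc of least area and $T$ spans $\Gamma$ with $\mathbf M(T)=5a$, the isoperimetric inequality for $T-M_0$ gives
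\begin{equation}\label{bar}
E_H(T)-E_H(M_0)\ge4a\big(1-\sqrt{\lambda/\lambda_\ast}\big).
\end{equation}
For $\lambda<\lambda_\ast$ this keeps the minimizers on $\{\mathbf M\le5a\}$ away from the constraint. They have $H^2\mathbf M<10\pi/3$, so they contain no closed surface, and the boundary regularity of \cite{DS} makes them embedded solutions.

The question of passing such a value is suggested by the work of Santos-Alves-Silva \cite{SAS} on singular Schr\"odinger equations. They pass beyond an extremal value by proving that, at this value, the minimizers stay away from the degenerate set. A solution in that set would satisfy two different equations. This would force a pointwise relation on the coefficients, which their hypotheses exclude.

In our problem, an analogous relation can be solved for the data. Let $H=1$ and $\lambda=\lambda_\ast$. The configuration which gives equality in \eqref{bar} is a unit sphere containing $M_0$. Replace $M_0$ by a density $\sigma\in[0,1]$ on that sphere, and require all the lenses $B\cap(B-te_3)$, where $B$ is the unit ball, to be critical. These lenses join $M_0$ to the degenerate configuration. The balance of forces along their edges forces
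\begin{equation}\label{sigma}
\sigma(x)=(x_3^-)^2,\qquad\mbox{and indeed}\qquad\int_{\partial B}\sigma=\frac{2\pi}3.
\end{equation}
No disc has this density, but a weak limit of discs does. This observation only motivates the construction, which leads to the following theorem.

\begin{theorem}\label{T1}
For each $\epsilon>0$ there are a smooth oriented Jordan curve $\Gamma\subset\partial B$ and $H>0$, with $\lambda<\lambda_\ast+\epsilon$, such that Problem \eqref{P} has:
\begin{itemize}
\item[$a)$] no embedded solution,
\item[$b)$] no locally minimizing solution,
\item[$c)$] no minimizing disc.
\end{itemize}
Hence $2\pi/3$ is the best constant in each of the three assertions of Theorem A.
\end{theorem}

The value $\lambda^\ast$ fails already for plane curves and for both signs of $H$. It also fails for small solutions which are not assumed to be embedded or minimizing.

\begin{theorem}\label{T2}
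Let $\epsilon>0$. Then:
\begin{itemize}
\item[$a)$] there are a smooth plane Jordan curve and $H>0$, with $\lambda<5\pi/6+\epsilon$, such that $(P_{H})$ and $(P_{-H})$ have no embedded and no locally minimizing solution,
\item[$b)$] there are a smooth plane Jordan curve, within $\epsilon$ of the unit circle in $C^1$, and $H>0$, with $\lambda<\lambda^\ast$, for which the same holds and, in addition, $(P_{H})$ and $(P_{-H})$ have no branched solution of any genus with area at most $(4\pi-\epsilon)/H^2$.
\end{itemize}
\end{theorem}

Three remarks help to place these results:
\begin{itemize}
\item[a)] the small spherical caps on a circle have area at most $2\pi/H^2$, and the solutions of Theorem A have area less than $10\pi/(3H^2)$, so both lie well inside the range of Theorem \ref{T2} $b)$,
\item[b)] we do not exclude every branched solution. Whether $\lambda<\pi$ always gives some branched disc, possibly of large area and not minimizing, remains open,
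\item[c)] the averaged balance of forces behind \eqref{sigma} is Cassie's law of wetting \cite{Ca}; see \cite{AD,CM} for its homogenization theory. We also use a form of White's maximum principle for closed sets \cite{Wh}, a minimal surface of Scherk type, and the density estimates of Li-Yau \cite{LY} and Ekholm-White-Wienholtz \cite{EWW}.
\end{itemize}

\begin{figure}[h]
\centering
\begin{tikzpicture}[scale=.9]
\draw[thick,->] (0,0)--(11,0) node[below]{$\lambda$};
\foreach \x/\t in {0/0,6/{2\pi/3},7.5/{5\pi/6},9/{\pi}}
  \draw (\x,.1)--(\x,-.1) node[below]{$\t$};
\draw[very thick] (0,.4)--(6,.4);
\draw (3,.4) node[above]{\small solutions for every curve};
\draw[dashed] (6,1.5)--(10,1.5) node[right]{\small Theorem \ref{T1}};
\draw[dashed] (7.5,1)--(10,1) node[right]{\small Theorem \ref{T2} $a)$};
\draw[dashed] (9,.5)--(10,.5) node[right]{\small circles};
\draw[dotted] (6,0)--(6,1.5);
\draw (5.5,-.8) node[below]{Fig. 1 Existence (solid) and examples of non-existence (dashed)};
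\end{tikzpicture}
\end{figure}

Section 2 attaches to each solution a closed set which obeys a maximum principle. In Section 3 we show that no such set exists for discs with many slits. Minimizing discs are treated in Section 4, and curves close to a circle in Section 5. The theorems are deduced in Section 6.

The following notation is used below:
\begin{itemize}
\item $c$ and $C$ denote positive constants whose values are unimportant,
\item $(r,\varphi,x_3)$ are cylindrical coordinates, and $\langle s\rangle=\operatorname{dist}(s,2\pi\mathbb Z)$,
\item $|\cdot|$ is the area of a surface or the volume of a solid, and $f^\pm=\max\{\pm f,0\}$,
\item for integer valued $\theta\in BV(\R^3)$, $\partial\theta$ is the $2$-current with $\nu\,d\|\partial\theta\|=-D\theta$.
\end{itemize}

\section{Geometric structures associated to a solution}

Let $\kappa\in\{0,1\}$. Set $\Omega=\{x_3>0\}$ if $\kappa=0$, and $\Omega=B$ if $\kappa=1$. From now on $H>1$, and $M\subset\partial\Omega\cap\{x_3\le0\}$ is a smooth closed disc oriented by the inner normal of $\Omega$. We put $\Gamma=\partial M$ and $M^\circ=M\setminus\Gamma$.

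We say that a closed set $Z$ satisfies $(B_H)$ at $p\in Z$ if
\begin{equation}\tag{$B_H$}
\dv\frac{Df}{|Df|}(p)\ge2H
\end{equation}
for every $C^2$ function $f$ such that $Df(p)\ne0$ and $f|_Z$ has a local minimum at $p$. Equivalently, an open region which avoids $Z$ near $p$, and whose $C^2$ boundary passes through $p$, has mean curvature at least $H$ there with respect to the outer normal. We define $(B_0)$ in the same way.

\begin{proposition}\label{dry}
Suppose that \eqref{P} has an embedded or a locally minimizing solution. Then there is a closed set $Z\subset\overline\Omega$ such that:
\begin{itemize}
\item[$a)$] $Z\cap M^\circ=\emptyset$,
\item[$b)$] $Z$ satisfies $(B_H)$ at each point of $Z\cap\Omega$,
\item[$c)$] $Z$ meets each closed horizontal disc of radius larger than $1/H$ contained in $\Omega\cap\{x_3>0\}$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $T$ be the solution. In the embedded case we discard its closed components, so that it is connected. In both cases $\Sigma=\spt T\setminus\Gamma$ is a smooth embedded surface of mean curvature $H$, carrying a locally constant positive multiplicity. For locally minimizing solutions this is the interior regularity theorem, see \cite{Du,DS}.

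Near $p\in\Sigma$, call \emph{front side} the closed side of $\Sigma$ into which $\nu$ points. By comparison of tangent surfaces, the front side satisfies $(B_H)$ at $p$. In particular,
\begin{equation}\label{aff}
\mbox{no non-constant affine function has a minimum at $p$ on the front side.}
\end{equation}

Write $T=M+\partial\theta$, where $\theta$ is integer valued and has compact support. We regard $\theta$ as a locally constant function on $\R^3\setminus(M\cup\Sigma)$. It decreases when one crosses $\Sigma\setminus M$ towards the front side. It increases by one when one enters $\Omega$ through $M^\circ\setminus\Sigma$.

\noindent\textbf{Step 1.} $\theta\ge0$.

The set $N=\{\theta\le-1\}$ is open and bounded. If $N\not\subset\overline\Omega$, take an affine function which is positive on $\overline\Omega$ and negative somewhere in $N$. Its minimum on $\overline N$ is attained at some $p\notin\overline\Omega$. Then $p\in\Sigma$, and $\overline N$ is the front side near $p$, contrary to \eqref{aff}. So $\theta\ge0$ outside $\overline\Omega$, and therefore $\overline N$ misses $M^\circ\setminus\Sigma$.

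Since $H>1$, the set $\Sigma\cap\partial\Omega$ has zero area. Thus, up to a null set, the reduced boundary of $N$ lies in $\Sigma\setminus M$ and has outer normal $-\nu$. The cycle $R=-\partial1_N$ then satisfies
$$\mathbf M(T)=\mathbf M(R)+\mathbf M(T-R).$$
In the embedded case, the constancy theorem shows that $R$ is a multiple of $T$. As $\partial R=0$, we get $R=0$ and $N=\emptyset$.

In the locally minimizing case, suppose that $N\neq\emptyset$ and let $p\in\overline N$ be farthest from the origin. For small $\delta>0$ put $N'=N\cap\{x\cdot p<|p|^2-\delta\}$. This set differs from $N$ only near $p$, its perimeter is not larger, and $|N'|<|N|$. Hence
$$E_H(T-R-\partial1_{N'})-E_H(T)\le-2H|N\setminus N'|<0,$$
which is a contradiction.

\noindent\textbf{Step 2.} The set $Z=\overline{\{\theta=0\}\cap\Omega}$ has the stated properties.

Let $\tilde Z=\overline{\{\theta=0\}}$. By Step 1, near a boundary point of $\tilde Z$ not on $M$, the set $\tilde Z$ is the front side of $\Sigma$. At interior points $(B_H)$ is void. So $\tilde Z$ satisfies $(B_H)$ off $M$, and $b)$ follows.

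Suppose that $p\in Z\cap M^\circ$. Near $p$, the function $\theta-1_\Omega$ does not jump across $M\setminus\Sigma$. It is non-negative outside $\overline\Omega$ and equals $-1$ at points arbitrarily close to $p$. Hence $p\in\Sigma$, and the front side lies in the convex set $\overline\Omega$. This contradicts \eqref{aff} and proves $a)$.

Finally, suppose that a disc as in $c)$ misses $Z$, and so misses $\tilde Z$. The spherical caps above it with the same boundary have mean curvature less than $H$. They sweep out the half-space above the disc. This half-space misses $M$, and it contains points of $\tilde Z$ because $\theta$ has compact support. The first cap which meets $\tilde Z$ violates $(B_H)$.
\end{proof}

Limits of closed sets are understood in the local Hausdorff (Kuratowski) sense. Every sequence of closed sets has a convergent subsequence.

\begin{lemma}\label{limit}
Let $Z_k\to Z$ and $p\in Z$. If, for large $k$, the set $Z_k$ satisfies $(B_0)$ at all its points in a fixed neighborhood of $p$, then $Z$ satisfies $(B_0)$ at $p$.
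\end{lemma}

\begin{proof}
Given a test function $f$, the function $g=f+|x-p|^4$ has a strict local minimum on $Z$ at $p$. So $g|_{Z_k}$ has local minima at points $p_k\to p$. Apply $(B_0)$ to $g$ at $p_k$ and let $k\to\infty$.
\end{proof}

\section{Non-existence of embedded and locally minimizing solutions}

We first study a flat wall with parallel slits, in coordinates $(x,y,z)$. The barrier is a minimal graph of Scherk type.

\begin{lemma}\label{scherk}
Let $0<\alpha<\pi$ and $0<b_2<\sin^2(\alpha/2)$. There is a smooth solution $u(y,z)$ of the minimal surface equation in $\{z>0\}$, of period $2\pi$ in $y$, such that:
\begin{itemize}
\item[$a)$] $u\to-\infty$ as $z\to0$, uniformly for $\langle y\rangle\le\pi b_2$,
\item[$b)$] $u+z\cot\alpha\to-\infty$ as $z\to\infty$, uniformly in $y$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose $\alpha'\in(0,\alpha)$ with $b:=\sin^2(\alpha'/2)>b_2$, and let $b'=1-b$. For $\zeta=s+it$ with $t>0$, put $w=e^{i\zeta}$ and
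\begin{align*}
x&=(b-b')t-2b'\log|1+w|+2b\log|1-w|,\\
y&=s-2b'\arg(1+w)-2b\arg(1-w),\qquad z=2\sqrt{bb'}\,t.
\end{align*}
With $q=(1-w)/(1+w)$, these are the real parts of holomorphic functions of $\zeta$ with derivatives
$$i(b'q-b/q),\qquad b'q+b/q,\qquad-2i\sqrt{bb'}.$$
The squares add up to zero, so the surface is minimal. Since $\operatorname{Re}q>0$, we have $\partial_sy>0$. Also, $y-s$ and $x$ are $2\pi$-periodic in $s$. Hence the surface is a periodic graph $x=u(y,z)$ over $\{z>0\}$.

As $t\to0$ we have $y\to\pm\pi b$ for each $s$ with $0<\pm s<\pi$. By monotonicity in $s$, the conditions $|y|\le\pi b_2$ and $z\to0$ force $s\to0$. Then $w\to1$ and $x\to-\infty$, which is $a)$. As $t\to\infty$ we have $x=-z\cot\alpha'+o(1)$, which gives $b)$.
\end{proof}

\begin{lemma}\label{cell}
Let $0<\alpha<\pi$, $0<b_1<b_2<\sin^2(\alpha/2)$ and $h>0$. Put $G=\{z=0,~\langle y\rangle\le\pi b_1\}$. Let $Z\subset\{z\ge0\}$ be closed and $2\pi$-periodic in $y$. Assume that $Z$ satisfies $(B_0)$ at each point of $Z\setminus G$, and that
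\begin{equation}\label{wedge}
Z\cap\{x\sin\alpha+z\cos\alpha<0\}\subset\{\langle y\rangle\le\pi b_2,~z\le h\}.
\end{equation}
Then $Z\subset G$.
\end{lemma}

\begin{proof}
\textbf{Step 1.} $Z\subset\{z=0\}$.

Suppose that $p_0=(x_0,y_0,z_0)\in Z$ has $z_0>0$. Add a constant to the function of Lemma \ref{scherk} so that $u(y_0,z_0)>x_0+3$. Fix $L>\max\{z_0,h\}$ with $u(\cdot,L)+L\cot\alpha<-1$. Fix $C_0,z_1>0$ such that, for $\langle y\rangle\le\pi b_2$, we have $u\le C_0$ if $z\le L$ and $u<0$ if $z\le z_1$.

For a small angle $\mu>0$, introduce the rotated coordinates
$$\tilde x=(x+1)\cos\mu-z\sin\mu,\qquad\tilde z=(x+1)\sin\mu+z\cos\mu,$$
and let $f=\tilde x-u(y,\tilde z)$. Note that $z=\tilde z\cos\mu-\tilde x\sin\mu$. By \eqref{wedge}, a point of $Z$ with $\tilde z>0$ satisfies either
\begin{equation}\label{out}
\tilde x\sin(\alpha-\mu)+\tilde z\cos(\alpha-\mu)\ge\sin\alpha,
\end{equation}
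or
\begin{equation}\label{in}
\langle y\rangle\le\pi b_2,\qquad\tilde x\ge-\frac h{\sin\mu},\qquad\tilde z\le h+\Big(1+\frac h{\sin\alpha}\Big)\sin\mu.
\end{equation}
Fix $\mu<\alpha$ so small that the last bound in \eqref{in} is less than $L$, and that
$$0<\tilde z(p_0)<L,\quad f(p_0)<-1,\quad u(\cdot,L)+L\cot(\alpha-\mu)<0,\quad C_0\tan\mu<z_1.$$
For $0<\eta<\tilde z(p_0)$ let $K=Z\cap\{\eta\le\tilde z\le L\}$. If $\eta$ is small enough, then $f>0$ on the following three parts of $K$.
\begin{itemize}
\item On $\tilde z=L$ we have \eqref{out}. So $\tilde x\ge-L\cot(\alpha-\mu)>u(y,L)$.
\item On $\tilde z=\eta$, the condition $z\ge0$ gives $\tilde x\le\eta\cot\mu$, so \eqref{out} fails for small $\eta$. Then \eqref{in} and Lemma \ref{scherk} $a)$ give $f>0$.
\item On $G$ we have $\tilde x=\tilde z\cot\mu>0$. If $\tilde z\le z_1$, then $u<0$. Otherwise $\tilde x>C_0\ge u$.
\end{itemize}

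Fix such an $\eta$. On $\{\eta\le z\le L\}$ the linearization at $u$ of the minimal surface operator is uniformly elliptic, with bounded coefficients. It is therefore bounded below by a positive constant when applied to $e^{\Lambda z}$, for $\Lambda$ large. Take $0<\delta<e^{-\Lambda L}$ so small that $u_\delta=u+\delta e^{\Lambda z}$ satisfies
$$\dv\frac{Du_\delta}{\sqrt{1+|Du_\delta|^2}}>0\quad\mbox{for}~\eta\le z\le L.$$
Then $f_\delta=\tilde x-u_\delta(y,\tilde z)$ has $\dv(Df_\delta/|Df_\delta|)<0$.

By \eqref{out} and \eqref{in}, $\tilde x$ is bounded below on $K$. By periodicity, $f_\delta$ attains its minimum on $K$, and this minimum is less than $-1$. On the three parts above $f_\delta>-1$. So the minimum point lies off $G$ and is a local minimum of $f_\delta|_Z$. This contradicts $(B_0)$.

\noindent\textbf{Step 2.} $Z\subset G$.

Let $S$ be a component of $\{z=0\}\setminus G$. By \eqref{wedge}, $S\not\subset Z$. If $S$ meets $Z$, there is a closed disc in $S$, with center $(x_1,y_1,0)$, whose interior misses $Z$ and whose boundary contains a point $p\in Z$. By Step 1, the function $f=(x-x_1)^2+(y-y_1)^2-2z^2$ has a minimum on $Z$ at $p$. But $\dv(Df/|Df|)(p)<0$, contrary to $(B_0)$.
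\end{proof}

We return to the setting of Section 2. For $r\le1$ define
$$\psi(r)=-\kappa\sqrt{1-r^2},\qquad F(x)=x_3-\sqrt{1-r^2}.$$
The graph of $\psi$ lies in $\partial\Omega$, and
\begin{equation}\label{xi}
\xi:=\frac{DF}{|DF|}=\big(x_1,x_2,\sqrt{1-r^2}\big),\qquad\dv\xi=2.
\end{equation}
For $0\le s\le1$ consider the lens
$$L_s=\big\{x\in\overline\Omega:~r\le1,~F(x)\le-(1+\kappa)\sqrt{1-s^2}\big\}.$$
For $0<s<1$ its two faces meet along the circle $\{r=s,~x_3=\psi(s)\}$ at the angle $\alpha(s)=(1+\kappa)\arcsin s$. Put
\begin{equation}\label{b0}
b_0(s)=\sin^2\frac{\alpha(s)}2=
\left\{\begin{array}{ll}
s^2&\mbox{if}~\kappa=1,\\[2pt]
\frac12\big(1-\sqrt{1-s^2}\big)&\mbox{if}~\kappa=0.
\end{array}\right.
\end{equation}
For small $\varepsilon>0$ and $k\in\mathbb N$, let
$$P_{\varepsilon,k}=\big\{x_3=\psi(r),~r\le1-\varepsilon:~r\le\varepsilon~\mbox{ or }~\langle k\varphi\rangle\ge\pi(1-2\varepsilon)b_0(r)\big\}.$$
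This is a closed disc with $k$ radial slits and piecewise smooth boundary.

\begin{proposition}\label{main}
Let $H>1$. There is $\varepsilon_0>0$ such that, for $0<\varepsilon<\varepsilon_0$ and $k\ge k_0(\varepsilon,H)$, the following holds. If $P_{\varepsilon,k}\subset M^\circ$, then \eqref{P} has no embedded and no locally minimizing solution.
\end{proposition}

\begin{proof}
Fix $\rho\in(1/H,1)$ and the disc $\mathcal D=\{r\le\rho,~x_3=\frac12\sqrt{1-\rho^2}\}\subset\Omega$. Choose $\varepsilon_0<1/4$ such that $\mathcal D\subset L_{1-2\varepsilon}$ for $\varepsilon<\varepsilon_0$. Fix such an $\varepsilon$, and suppose that solutions exist along a sequence $k\to\infty$.

Let $Z_k$ be the union of the $k$ copies of the set in Proposition \ref{dry} obtained by rotations through multiples of $2\pi/k$ about the vertical axis. It misses $P_{\varepsilon,k}$, it meets $\mathcal D$, and it satisfies $(B_H)$ in $\Omega$. Cover the slits by the open set
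$$U_k=\big\{0<r<1,~\langle k\varphi\rangle<\pi(1-\varepsilon)b_0(r),~x_3<\psi(r)+1/k\big\}.$$
For large $k$ we have $\mathcal D\cap U_k=\emptyset$. So $F$ attains a minimum on the non-empty compact set $(Z_k\cap L_{1-2\varepsilon})\setminus U_k$, at a point $p_k$. Write $F(p_k)=-(1+\kappa)\sqrt{1-s_k^2}$, with $0\le s_k\le1-2\varepsilon$. Then
\begin{equation}\label{tunnel}
Z_k\cap\{r<1,~F<F(p_k)\}\subset U_k.
\end{equation}

\noindent\textbf{Claim:} $s_k\ge\varepsilon$ and $p_k\in\partial U_k$.

We have $L_\varepsilon\cap\partial\Omega\subset P_{\varepsilon,k}$. If $Z_k$ met $L_\varepsilon$, a minimum point of $F$ on $Z_k\cap L_\varepsilon$ would lie in $\Omega$ and would be a local minimum of $F|_{Z_k}$. This is excluded by \eqref{xi} and $(B_H)$. Hence $s_k\ge\varepsilon$. Likewise, $(L_{1-2\varepsilon}\cap\partial\Omega)\setminus U_k\subset P_{\varepsilon,k}$, so $p_k\in\Omega$. If $p_k\notin\overline{U_k}$, it would again be a local minimum of $F|_{Z_k}$. The claim is proved.

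After a rotation we may assume $|\varphi(p_k)|\le\pi/k$. Let $q_k=(s_k,0,\psi(s_k))$. At $p_k$ we have
$$0\le x_3-\psi(r)=(1+\kappa)\Big(\sqrt{1-r^2}-\sqrt{1-s_k^2}\Big)\le\frac1k,$$
and so $|p_k-q_k|\le C/k$, with $C$ depending on $\varepsilon$.

Take orthonormal coordinates $(x,y,z)$ centered at $q_k$. The $x$-axis is tangent to the meridian of $\partial\Omega$ and points towards increasing $r$, the $y$-axis points towards increasing $\varphi$, and the $z$-axis is the inner normal of $\Omega$. Dilate by the factor $k/s_k$. Along a subsequence, $s_k\to s\in[\varepsilon,1-2\varepsilon]$, the dilated sets converge to a closed set $Z\subset\{z\ge0\}$, and the dilated points $p_k$ converge to some $p\in Z$. The rotation through $2\pi/k$ converges to the translation by $2\pi$ in $y$, so $Z$ is periodic. Locally uniformly in the dilated coordinates,
$$r\to s,\qquad k\varphi\to y,\qquad k(x_3-\psi(r))\to z/h,\qquad k(F-F(p_k))\to c\,(x\sin\alpha+z\cos\alpha),$$
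where $\alpha=\alpha(s)$ and $h,c>0$.

Put $b_1=(1-2\varepsilon)b_0(s)$ and $b_2=(1-\varepsilon)b_0(s)$, and let $G$ be as in Lemma \ref{cell}. Then \eqref{tunnel} gives \eqref{wedge}. Since $Z_k$ misses $P_{\varepsilon,k}$, all points of the dilated $Z_k$ near a given point of $Z\setminus G$ come from $\Omega$. By Lemma \ref{limit}, $Z$ satisfies $(B_0)$ off $G$. Lemma \ref{cell} now gives $p\in G$. On the other hand $p_k\notin U_k$, so at $p$ we have $z\ge h$ or $\langle y\rangle\ge\pi b_2>\pi b_1$. This is a contradiction.
\end{proof}

\section{Non-existence of minimizing discs}

A minimizing disc may intersect itself, so it needs a different argument. In this section $\kappa=1$, and $\sigma$ is given by \eqref{sigma}. For integer valued $\theta\in BV(\R^3)$ with compact support, let $\theta^{i}$ and $\theta^{e}$ be the interior and exterior traces on $\partial B$. Set
$$\mathcal A(\theta)=|D\theta|(\R^3\setminus\partial B)+\int_{\partial B}|\theta^{i}-\theta^{e}-\sigma|.$$
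This is the mass of $M_\sigma+\partial\theta$, where $M_\sigma$ is the sphere with inner normal and density $\sigma$. By the coarea formula and the isoperimetric inequality,
\begin{equation}\label{iso}
\mathcal A(\theta)+\frac{2\pi}3\ge|D\theta|(\R^3)\ge(36\pi)^{1/3}\Big(\int|\theta|\Big)^{2/3}.
\end{equation}
For $\theta\ge0$, $\theta\not\equiv0$, the last inequality is strict unless $\theta$ is the indicator function of a ball.

\begin{lemma}\label{profile}
If $v:=\int\theta^+\le4\pi/3$, then $\mathcal A(\theta)\ge2\pi/3+2v$.
\end{lemma}

\begin{proof}
The total variation is submodular, and so is a convex function of $\theta^i-\theta^e$. Hence
\begin{equation}\label{sub}
\mathcal A(\max\{\theta_1,\theta_2\})+\mathcal A(\min\{\theta_1,\theta_2\})\le\mathcal A(\theta_1)+\mathcal A(\theta_2).
\end{equation}
For $f\ge0$, the divergence theorem for the field $x/|x|$ gives $|Df|(\R^3\setminus\overline B)\ge\int_{\partial B}f^e$. Thus $\mathcal A(-f)\ge\int_{\partial B}\sigma=\mathcal A(0)$. By \eqref{sub} with $\theta_2=0$ we get $\mathcal A(\theta)\ge\mathcal A(\theta^+)$, so we may assume $\theta\ge0$.

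The field \eqref{xi} satisfies $\xi\cdot x=1-2\sigma$ on $\partial B$. For $E\subset B$ of finite perimeter, the divergence theorem yields
$$\mathcal A(1_E)=\frac{2\pi}3+|D1_E|(B)+\int_{\partial B}(1-2\sigma)1_E^i\ge\frac{2\pi}3+2|E|,$$
with equality for the lenses $L_s$.

Since $|L_0|=0$ and $L_1=\overline B$, there is $s$ such that $\int\max\{\theta,1_{L_s}\}=4\pi/3$. For $E=L_s\cap\{\theta\ge1\}$ we have $|L_s|-|E|=4\pi/3-v$. Then \eqref{sub} and \eqref{iso} give
$$\mathcal A(\theta)\ge\frac{10\pi}3+\mathcal A(1_E)-\mathcal A(1_{L_s})\ge\frac{10\pi}3-2\Big(\frac{4\pi}3-v\Big),$$
which is the assertion.
\end{proof}

\begin{proposition}\label{disc}
Let $H>1$. Let $M_j$ be discs as in Section 2, and put $a_j=a(\partial M_j)$. Assume that $1_{M_j}\rightharpoonup\sigma$ weakly-$\ast$ in $L^\infty(\partial B)$ and that $4\pi-|M_j|<5a_j$. Then, for large $j$, Problem \eqref{P} with $\Gamma=\partial M_j$ has no minimizing disc.
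\end{proposition}

\begin{proof}
Suppose that minimizing discs $X_j$ exist along a subsequence. Let $D_j$ be their areas, and write their currents as $M_j+\partial\theta_j$. As $D_j<5a_j\le5|M_j|$, we may assume that $D_j\to D\le10\pi/3$. By the monotonicity formula, $X_j$ has area at least $c(H)$ in each unit ball centered on its image and disjoint from $\overline B$. The images are connected, so they are uniformly bounded. We may therefore assume that $\theta_j\to\theta$ in $L^1$. By lower semicontinuity of mass, $\mathcal A(\theta)\le D$. Then \eqref{iso} gives $v=\int\theta^+\le4\pi/3$.

The disc $\partial B\setminus M_j^\circ$, conformally parametrized, is admissible. Its current is $M_j+\partial1_B$. Comparing $X_j$ with it and using Lemma \ref{profile}, we get
$$\frac{2\pi}3-2(H-1)v+2H\int\theta^-\le D-2H\int\theta\le\frac{2\pi}3-2(H-1)\frac{4\pi}3.$$
Since $H>1$, it follows that $v=4\pi/3$, $\theta^-=0$ and $D=\mathcal A(\theta)=10\pi/3$. By the case of equality in \eqref{iso}, $\theta$ is the indicator function of a unit ball $B'$.

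Let $m_j$ be the image in $\R^3\times\mathbb S^2$ of the area measure of $X_j$ under position and normal. Let $m$ be a weak limit of a subsequence. The mass of $m$ is $D$, which equals the mass of the limit current $M_\sigma+\partial1_{B'}$. So there is no cancellation of normals: $m$ is the mass measure of this current, lifted by its normal. For every smooth field $Y$ with compact support disjoint from the closed lower hemisphere,
$$\int\big(\dv Y-\nu\cdot DY\nu-2H\,Y\cdot\nu\big)\,dm_j=0.$$
The same holds for $m$. Hence the part of $\partial B'$ off that hemisphere has mean curvature $H$. This is absurd, because $H>1$.
\end{proof}

\section{Non-existence of small solutions for curves close to a circle}

Here $\kappa=0$. The plan is to pass a slightly deformed unit ball through a curve which encloses an area less than $\pi$. For $v=v(y,z)$ let
$$\mathcal Qv=\Delta v+\mathcal N(v),\qquad\mathcal N(v)=v_z^2v_{yy}-2v_yv_zv_{yz}+v_y^2v_{zz}.$$

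\begin{lemma}\label{subsol}
For small $\tau>0$ there is a smooth function $v$ on $\{z\ge0\}$, of period $2\pi$ in $y$, such that
$$|v|+|Dv|+|D^2v|\le C\tau e^{-z/2},\qquad\mathcal Qv\ge\frac{\tau^4}8e^{-z/2},\qquad\frac1{2\pi}\int_0^{2\pi}v(y,0)\,dy=-\frac{\tau^3}4+\tau^4.$$
\end{lemma}

\begin{proof}
Let $w=e^{-z+iy}$ and $u_1=\operatorname{Re}(w-w^2)$. For a holomorphic function $g$ of $y+iz$ we have $\mathcal N(\operatorname{Re}g)=-\operatorname{Re}(g''\,\overline{g'}^{\,2})$. Hence
$$-\mathcal N(u_1)=\operatorname{Re}\big[(w-4w^2)(\bar w-2\bar w^2)^2\big].$$
This is a finite combination of terms $e^{-jz}\cos ly$ with $j\ge3$ and $0\le l<j$. The only term with $l=0$ is $-4e^{-4z}$. Dividing each term by $j^2-l^2$, we obtain $u_3$ with $\Delta u_3=-\mathcal N(u_1)$ and with mean value $-1/4$ on $z=0$. Then $v=\tau u_1+\tau^3u_3+\tau^4e^{-z/2}$ satisfies $\mathcal Qv=(\tau^4/4+O(\tau^5))e^{-z/2}$, and the other two properties are clear.
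\end{proof}

For large $k$ take $\tau=k^{-1/10}$, and set
\begin{equation}\label{Mk}
M_k=\Big\{x_3=0,~r\le1+\frac{v(k\varphi,0)+\tau^4}k\Big\},\qquad\Gamma_k=\partial M_k,\qquad H_k=1+\frac{\tau^3}{8k}.
\end{equation}
The curves $\Gamma_k$ converge to the unit circle in $C^{1,\gamma}$, with $\gamma=1/20$. Moreover, for large $k$,
\begin{equation}\label{lesspi}
H_k^2|M_k|=\pi\Big(1+\frac{\tau^3}{4k}-\frac{\tau^3}{2k}+o\Big(\frac{\tau^3}k\Big)\Big)<\pi.
\end{equation}

\begin{proposition}\label{circle}
For large $k$, Problem $(P_{H_k})$ with $\Gamma=\Gamma_k$ has no embedded and no locally minimizing solution.
\end{proposition}

\begin{proof}
Otherwise, let $Z$ be given by Proposition \ref{dry}. Fix a smooth function $0\le\chi\le1$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For $|t|\le3k^{-1/2}$ put
$$\rho_t(x_3)=\sqrt{1-(x_3-t)^2},\qquad\rho=\rho_t(x_3)+\frac1k\chi(\sqrt k\,x_3)\,v(k\varphi,kx_3),$$
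and let $K_t=\{0\le x_3\le1+t,~r\le\rho\}$. By \eqref{Mk}, $K_t\cap\partial\Omega\subset M_k^\circ$.

We check that $\partial K_t\cap\Omega$ has mean curvature less than $H_k$. Where $x_3\ge k^{-1/2}$, it differs from the unit sphere by $O(ke^{-\sqrt k/2})$ in $C^2$, which is enough. Elsewhere we use that twice the mean curvature of a surface $r=\rho(\varphi,x_3)$ has the form
$$\mathcal H[\rho]=-\sum A^{ij}(\rho,D\rho)\rho_{ij}+A^0(\rho,D\rho).$$
The coefficients are smooth, and $\sum A^{ij}(1,Dv)v_{ij}=(1+|Dv|^2)^{-3/2}\mathcal Qv$. For $x_3\le k^{-1/2}$ we have
$$\rho=1+O(k^{-1}),\qquad D\rho=Dv+O(k^{-1/2}),\qquad D^2\rho=kD^2v+D^2\rho_t.$$
Since $\mathcal H[\rho_t]=2$ and $k^{1/2}\tau^3\to\infty$, Lemma \ref{subsol} gives
$$\mathcal H[\rho]\le2+\big(-ck\tau^4+Ck^{1/2}\tau\big)e^{-kx_3/2}<2.$$

For $t_0=-3k^{-1/2}$, the set $K_{t_0}$ lies in the closed ball of center $t_0e_3$ and radius $1+1/k$. This ball and its downward translates meet $\partial\Omega$ inside $\{r\le1-1/k\}\subset M_k^\circ$. Raising the ball from below $\partial\Omega$, we see from $(B_{H_k})$ that it never meets $Z$. Thus $K_{t_0}\cap Z=\emptyset$.

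A first contact of $K_t$ with $Z$ would also violate $(B_{H_k})$. So $K_t$ misses $Z$ for $t=3k^{-1/2}$. This set contains the horizontal unit disc at height $t$, which contradicts Proposition \ref{dry} $c)$.
\end{proof}

\begin{lemma}\label{embed}
Let $\epsilon>0$. For large $k$, every branched solution $X$ of $(P_{H_k})$ with $\Gamma=\Gamma_k$ and with area $D\le(4\pi-\epsilon)/H_k^2$ is an embedded solution.
\end{lemma}

\begin{proof}
We use the boundary regularity theory in \cite{DHT}: $X$ is smooth up to the boundary, its branch points are finitely many and of finite order, and those on the boundary have even order. Let $\Theta(p)$ be the area density of $X$ at $p\in\R^3$. A preimage of $p$ with branching order $n\ge0$ contributes $n+1$ to $\Theta(p)$ if it is interior, and $(n+1)/2$ if it is on the boundary. It is therefore enough to prove that $\Theta<2$ off $\Gamma_k$ and $\Theta<3/2$ on $\Gamma_k$.

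The field $Y=(x-p)/|x-p|^2$ has tangential divergence $2(Y\cdot\nu)^2$. Apply the divergence theorem outside a ball around $p$ and let the ball shrink. With $\mathbf n$ the outer conormal and $\mathbf t$ the unit tangent of $\Gamma_k$, we get
\begin{equation}\label{LY}
2\pi\Theta(p)=\int_X\big(2H_k\,Y\cdot\nu-2(Y\cdot\nu)^2\big)+\int_{\Gamma_k}Y\cdot\mathbf n\le\frac{H_k^2D}2+\ell_k(p),
\end{equation}
where $\ell_k(p)=\int_{\Gamma_k}|Y\wedge\mathbf t|$ is the length of the radial projection of $\Gamma_k$ from $p$. For the circle, this length is at most $2\pi$, and it equals $\pi$ when $p$ lies on the circle.

Let $p_k$ converge in $\R^3\cup\{\infty\}$. If the limit is off the circle, then $\limsup\ell_k(p_k)\le2\pi$. Suppose that it is on the circle. Let $d_k=\operatorname{dist}(p_k,\Gamma_k)$, and measure the arc length $s$ from a nearest point of $\Gamma_k$. For $|s|\le\delta$, the uniform $C^{1,\gamma}$ bound gives
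$$|(x-p_k)\wedge\mathbf t|\le d_k+C|s|^{1+\gamma},\qquad|x-p_k|^2\ge(1-C\delta^\gamma)(s^2+d_k^2).$$
So this arc contributes at most $\pi+C\delta^\gamma$ to $\ell_k(p_k)$, and at most $C\delta^\gamma$ if $d_k=0$. The rest of the curve contributes at most $\pi+o(1)$. Since $\delta$ is arbitrary, $\ell_k\le2\pi+o(1)$ uniformly on $\R^3$, and $\ell_k\le\pi+o(1)$ uniformly on $\Gamma_k$. Now \eqref{LY} gives the required bounds.
\end{proof}

\section{Proof of Theorems}

If we let first $k\to\infty$ and then $\varepsilon\to0$, the indicator function of $P_{\varepsilon,k}$ converges weakly-$\ast$ to $1-b_0(r)$ on the graph of $\psi$. For $\kappa=1$ this limit is $\sigma$. By \eqref{b0}, the areas converge to
\begin{equation}\label{areas}
\int_0^1\frac{(1-r^2)\,2\pi r}{\sqrt{1-r^2}}\,dr=\frac{2\pi}3\quad(\kappa=1),\qquad\int_0^1\frac{1+\sqrt{1-r^2}}2\,2\pi r\,dr=\frac{5\pi}6\quad(\kappa=0).
\end{equation}

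\noindent\textbf{Proof of Theorem \ref{T1}.} Let $\kappa=1$. Fix $H>1$ with $H^2\lambda_\ast<\lambda_\ast+\epsilon$, and take $H_j\downarrow1$. Choose $\varepsilon_j\to0$, and then $k_j$, so that Proposition \ref{main} applies to $P_j=P_{\varepsilon_j,k_j}$ for both $H$ and $H_j$, and so that $1_{P_j}\rightharpoonup\sigma$.

Both $|P_j|$ and $4\pi-5\lambda_\ast/H_j^2$ tend to $\lambda_\ast$. For large $j$ we can therefore choose smooth discs $M_j$ in the lower hemisphere with
$$P_j\subset M_j^\circ,\qquad|M_j\setminus P_j|\to0,\qquad|M_j|>4\pi-5\lambda_\ast/H_j^2.$$
Let $\Gamma=\partial M_j$ and $a_j=a(\Gamma)$. For large $j$ we have $H^2a_j\le H^2|M_j|<\lambda_\ast+\epsilon$, and Proposition \ref{main} gives $a)$ and $b)$.

Problem $(P_{H_j})$ has no locally minimizing solution either, so Theorem A implies $a_j\ge\lambda_\ast/H_j^2$. Hence $4\pi-|M_j|<5a_j$, and Proposition \ref{disc} gives $c)$ for large $j$. \qed

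\medskip

\noindent\textbf{Proof of Theorem \ref{T2}.} Reflection in the plane of $\Gamma$ fixes the oriented curve and exchanges the solutions of $(P_H)$ and $(P_{-H})$. So it is enough to treat $H>0$.

For $a)$, let $\kappa=0$ and fix $H>1$ with $5\pi H^2/6<5\pi/6+\epsilon$. By \eqref{areas}, Proposition \ref{main} applies to a smooth plane disc $M$ with $H^2|M|<5\pi/6+\epsilon$.

For $b)$, take $\Gamma_k$ and $H_k$ as in \eqref{Mk}, with $k$ large. By \eqref{lesspi} we have $\lambda<\lambda^\ast$. Proposition \ref{circle} excludes embedded and locally minimizing solutions. Together with Lemma \ref{embed}, it also excludes branched solutions of area at most $(4\pi-\epsilon)/H_k^2$. \qed

\begin{thebibliography}{99}
\bibitem{AD} G. Alberti and A. DeSimone, Wetting of rough surfaces: a homogenization approach, Proc. R. Soc. A 461 (2005), 79--97.
\bibitem{CM} L. A. Caffarelli and A. Mellet, Capillary drops: contact angle hysteresis and sticking drops, Calc. Var. Partial Differential Equations 29 (2007), 141--160.
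\bibitem{Ca} A. B. D. Cassie, Contact angles, Discuss. Faraday Soc. 3 (1948), 11--16.
\bibitem{DHT} U. Dierkes, S. Hildebrandt and A. J. Tromba, Regularity of Minimal Surfaces, Springer, 2010.
\bibitem{Du} F. Duzaar, On the existence of surfaces with prescribed mean curvature and boundary in higher dimensions, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 10 (1993), 191--214.
\bibitem{DF} F. Duzaar and M. Fuchs, On the existence of integral currents with prescribed mean curvature vector, Manuscripta Math. 67 (1990), 41--67.
\bibitem{DS} F. Duzaar and K. Steffen, Boundary regularity for minimizing currents with prescribed mean curvature, Calc. Var. Partial Differential Equations 1 (1993), 355--406.
\bibitem{EWW} T. Ekholm, B. White and D. Wienholtz, Embeddedness of minimal surfaces with total boundary curvature at most $4\pi$, Ann. of Math. 155 (2002), 209--234.
\bibitem{He1} E. Heinz, \"Uber die Existenz einer Fl\"ache konstanter mittlerer Kr\"ummung bei vorgegebener Berandung, Math. Ann. 127 (1954), 258--287.
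\bibitem{He2} E. Heinz, On the nonexistence of a surface of constant mean curvature with finite area and prescribed rectifiable boundary, Arch. Rational Mech. Anal. 35 (1969), 249--252.
\bibitem{Hi} S. Hildebrandt, On the Plateau problem for surfaces of constant mean curvature, Comm. Pure Appl. Math. 23 (1970), 97--114.
\bibitem{I} Y. Il'yasov, On extreme values of Nehari manifold method via nonlinear Rayleigh's quotient, Topol. Methods Nonlinear Anal. 49 (2017), 683--714.
\bibitem{LY} P. Li and S.-T. Yau, A new conformal invariant and its applications to the Willmore conjecture and the first eigenvalue of compact surfaces, Invent. Math. 69 (1982), 269--291.
\bibitem{SAS} C. A. Santos, R. L. Alves and K. Silva, Multiplicity of negative-energy solutions for singular-superlinear Schr\"odinger equations with indefinite-sign potential, arXiv preprint, November 2018.
\bibitem{S1} K. Steffen, Isoperimetric inequalities and the problem of Plateau, Math. Ann. 222 (1976), 97--144.
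\bibitem{S2} K. Steffen, On the existence of surfaces with prescribed mean curvature and boundary, Math. Z. 146 (1976), 113--135.
\bibitem{S3} K. Steffen, Parametric surfaces of prescribed mean curvature, in: Calculus of Variations and Geometric Evolution Problems, Lecture Notes in Math. 1713, Springer, 1999, 211--265.
\bibitem{St} M. Struwe, Plateau's Problem and the Calculus of Variations, Princeton University Press, 1988.
\bibitem{We} H. C. Wente, An existence theorem for surfaces of constant mean curvature, J. Math. Anal. Appl. 26 (1969), 318--344.
\bibitem{Wh} B. White, Controlling area blow-up in minimal or bounded mean curvature varieties, J. Differential Geom. 102 (2016), 501--535.
\end{thebibliography}

\end{document}
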